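\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp norm estimates for almost Mathieu operators]
{The best coefficient in the Boca--Zaharescu estimate for almost Mathieu operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H_{\theta,\lambda}=U+U^*+\frac{\lambda}{2}(V+V^*)$ be the almost Mathieu element of the rotation algebra $A_\theta$. For $0<\theta\leq 1/2$ and $\lambda\in\R$ we show that
\[
\|H_{\theta,\lambda}\|^2\leq 4+\lambda^2-
\min\bigg(1-\frac{1}{2\sin^2\pi\theta}\,,\ 2-\frac{\|H_{\theta,2}\|^2}{4}\bigg)\min(4,\lambda^2),
\]
and that the coefficient of $\min(4,\lambda^2)$ is best possible for every $\theta$. We also give an explicit lower bound for this coefficient on $[1/4,1/2]$. It is exact at $1/4$, $1/3$ and $1/2$, and exceeds the coefficient of Boca and Zaharescu throughout $(1/4,1/2)$. Finally, we answer a question of these authors by proving that $\|H_{\theta,\lambda}\|^2\geq 4+\lambda^2$ for all $\theta\in[0,1/4]$.
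\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The rotation algebra $A_\theta$ is the universal $C^*$-algebra generated by two unitaries with $UV=e^{2\pi i\theta}VU$. In the standard representations on $\ell^2(\Z)$, the element
\[
H_{\theta,\lambda}=U+U^*+\frac{\lambda}{2}\,(V+V^*)
\]
becomes the almost Mathieu operator
\[
(Hx)_n=x_{n+1}+x_{n-1}+\lambda\cos 2\pi(n\theta+\phi)\,x_n .
\]
We write $H_\theta=H_{\theta,2}$ for the Harper operator.

We shall use the following standard facts (see \cite{Bo}). The norm $\|H_{\theta,\lambda}\|$ is continuous, even and $1$-periodic in $\theta$. It is even in $\lambda$ and satisfies the Andr\'e--Aubry duality
\begin{equation}\label{I1}
\|H_{\theta,\lambda}\|=\frac{\lambda}{2}\,\|H_{\theta,4/\lambda}\|\qquad \lambda>0 .
\end{equation}
For $\theta=p/q$ in lowest terms, define $U_0,V_0$ on $\ell^2(\Z_q)$ by $(U_0x)_n=x_{n+1}$ and $(V_0x)_n=e^{2\pi in\theta}x_n$. Then, for $\lambda=2b\geq0$, the norm $\|H_{\theta,\lambda}\|$ is both the norm and the largest eigenvalue of the matrix
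\begin{equation}\label{I2}
h=U_0+U_0^*+b\,(V_0+V_0^*).
\end{equation}

B\'eguin, Valette and Zuk \cite{BVZ} conjectured that $\|H_\theta\|\leq2\sqrt2$ on $[1/4,1/2]$. After work of Szwarc \cite{Sz}, the conjecture was proved by Boca and Zaharescu \cite{BZ}. Their main result (Theorem 3.3 there) states that, for $\theta\in[1/4,1/2]$ and $\lambda\in\R$,
\begin{equation}\label{I3}
\begin{split}
&\|H_{\theta,\lambda}\|^2\leq4+\lambda^2-\kappa_0(\theta)\min(4,\lambda^2),\\
&\kappa_0(\theta)=(1-\cot\pi\theta)\bigg(1-\sqrt{\frac{1+\cos^24\pi\theta}{2}}\,\bigg).
\end{split}
\end{equation}

The norm has since appeared in several other problems. Estimates for small $\theta$ are used in \cite{BDHMW} and \cite{Oz}. Gerhold and Shalit \cite{GS} identified $4/\|H_\theta\|$ as a dilation constant, and their conjecture that $\|H_\theta\|$ is smallest at $\sqrt2-1$ was recently disproved in \cite{SvL}. To our knowledge, \eqref{I3} has remained the best estimate valid for all couplings and all $\theta\in[1/4,1/2]$.

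Our main result determines the best coefficient in \eqref{I3} at every frequency. In Section 3 we prove, for $\theta\in(0,1/2]$ and $\lambda\in\R$, that
\begin{equation}\label{I4}
\begin{split}
&\|H_{\theta,\lambda}\|^2\leq4+\lambda^2-\kappa(\theta)\min(4,\lambda^2),\\
&\kappa(\theta)=\min\bigg(1-\frac1{2\sin^2\pi\theta}\,,\ 2-\frac{\|H_\theta\|^2}{4}\bigg),
\end{split}
\end{equation}
and that $\kappa(\theta)$ cannot be increased. Thus the extremal case is always either the limit of weak coupling or the critical coupling $\lambda=2$. For instance, the known values $\|H_{1/3}\|=1+\sqrt3$ and $\|H_{2/5}\|=(3+\sqrt5)/2$ (see \cite[Section 7]{GS}) give
\[
\kappa(1/3)=1-\frac{\sqrt3}{2}\approx0.134,\qquad
\kappa(2/5)=\frac{9-3\sqrt5}{8}\approx0.286,
\]
whereas $\kappa_0(1/3)\approx0.089$ and $\kappa_0(2/5)\approx0.175$.

No closed formula is known for $\|H_\theta\|$, so we estimate it separately in Section 4. Put $t=\cot\pi\theta$, $t_0=(\sqrt{17}-3)/4$ and
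\begin{equation}\label{I5}
\kappa_1(\theta)=\begin{cases}
\dfrac{2t^2(1-t)}{(1+t)(1+t^2)} & \mbox{if $1/2\leq t\leq1$,}\\[10pt]
\dfrac{1-2t^2}{3(1+t^2)} & \mbox{if $t_0\leq t\leq1/2$,}\\[10pt]
\dfrac{2t(1-t-t^2)}{(1+t)(1+t^2)} & \mbox{if $0\leq t\leq t_0$.}
\end{cases}
\end{equation}
We show that
\begin{equation}\label{I6}
\kappa(\theta)\geq\kappa_1(\theta)>\kappa_0(\theta)\qquad\theta\in(1/4,1/2).
\end{equation}
Hence \eqref{I3} is strictly improved, by an explicit bound, for all such $\theta$ and all $\lambda\neq0$. We have $\kappa_1=\kappa$ at $1/4$, $1/3$ and $1/2$. At the two ends of the interval,
\[
\kappa_1\sim\pi\big(\theta-\tfrac14\big),\quad \kappa_0\sim8\pi^3\big(\theta-\tfrac14\big)^3
\qquad\mbox{and}\qquad
\kappa_1\sim2\pi\big(\tfrac12-\theta\big),\quad \kappa_0\sim4\pi^2\big(\tfrac12-\theta\big)^2 .
\]
The linear order is the correct one, because $\|H_\theta\|$ is Lipschitz in $\theta$ (\cite{Bel}, \cite{GS}). In the same section we prove, for $\theta\in[1/3,1/2]$ and $\delta=-\cos2\pi\theta$, the recursive estimate
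\begin{equation}\label{I7}
\delta\|H_\theta\|^2\leq1+5\delta-2\delta^2+(2\delta-1)\|H_{4\theta}\|
+(1-\delta)\frac{\|H_{9\theta}\|}{\|H_\theta\|}\,,
\end{equation}
which is an equality at $1/3$, $2/5$ and $1/2$.

Boca and Zaharescu also obtained $\|H_\theta\|^2\geq8$ for $0\leq\theta\leq0.23441$, and asked whether this persists up to $1/4$. In Section 5 we show that it does, and that for $\theta\in(0,1/4]$ and $\lambda\in\R$
\begin{equation}\label{I8}
\|H_{\theta,\lambda}\|^2\geq4+\lambda^2+2(\cot\pi\theta-1)\,
\frac{\lambda^2\sin^24\pi\theta}{(2+|\lambda|)^2}\,.
\end{equation}

As in \cite{BZ}, we work with quadratic sums formed from an eigenvector of $h$. The relations between these sums in Section 2 are instances of the difference equations for eigenstates studied by Riedel \cite{Ri}, and the simplest of them occur in \cite{BZ}. The new step in the proof of \eqref{I4} is to examine a hypothetical worst value of $\lambda$. At such a value, the first and second variations in $\lambda$ supply one further equation and one further inequality.

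\section{Identities for the top eigenvector}

In this section $\theta=p/q\in(0,1/2)$, so that $q\geq3$, and $b=\lambda/2>0$. For the rest of the paper we set
\[
\delta=-\cos2\pi\theta,\quad s=\sin2\pi\theta,\quad t=\cot\pi\theta,\quad
j=1+\delta=2\sin^2\pi\theta,\quad g=1-2\delta,
\]
and $C_n=\cos2n\pi\theta$, $S_n=\sin2n\pi\theta$. We often use
\[
s=jt,\qquad st=jt^2=1-\delta .
\]
Unless indicated otherwise, sums run over $n\in\Z_q$.

By the Perron--Frobenius theorem, the largest eigenvalue $E=E(b)$ of $h$ is simple and has a unit eigenvector $X$ with positive entries. By uniqueness, $X_{-n}=X_n$. We have
\begin{equation}\label{2.1}
X_{n+1}+X_{n-1}+2bC_nX_n=EX_n .
\end{equation}
Define
\[
f_{kl}=\sum_nX_nX_{n+k}\,e^{il(2n+k)\pi\theta},\qquad w=\frac{f_{11}}{\cos\pi\theta}\,.
\]
The substitution $n\mapsto-n-k$ shows that $f_{kl}$ is real and even in $l$. Conjugation by the Fourier matrix $(q^{-1/2}e^{2\pi inn'\theta})_{n,n'}$ interchanges $U_0^k+U_0^{-k}$ and $V_0^k+V_0^{-k}$, so
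\begin{equation}\label{2.2}
f_{0k}(b)=f_{k0}(1/b)>0 .
\end{equation}

Multiply \eqref{2.1} by $X_{n+1}e^{il(2n+1)\pi\theta}$ and sum. With $\zeta=e^{i\pi\theta}$, this gives
\[
Ef_{1l}=\zeta^{-l}f_{0l}+\zeta^lf_{2l}+b\,(\zeta^{-1}f_{1,l+1}+\zeta f_{1,l-1}).
\]
We take $l=0$, then the real and imaginary parts for $l=1$, and then, for $l=2$, the imaginary part after multiplication by $\zeta$. The result is
\begin{equation}\label{2.3}
\begin{split}
f_{20}&=Ef_{10}-1-(1-\delta)bw,\\
f_{21}&=Ew/2-bf_{10},\qquad bf_{12}=Ew/2-f_{01},\\
gf_{22}&=Ef_{12}+f_{02}-(1-\delta)bw .
\end{split}
\end{equation}
Multiplying \eqref{2.1} instead by $X_n$, by $C_nX_n$ and by $X_{n+2}$, we get
\begin{equation}\label{2.4}
\begin{split}
E&=2f_{10}+2bf_{01},\\
bf_{02}&=Ef_{01}-b-(1-\delta)w,\\
f_{30}&=Ef_{20}-f_{10}+2\delta bf_{21}.
\end{split}
\end{equation}

Next, consider the four real vectors
\begin{align*}
P_n&=X_{n-1}-X_{n+1},& Q_n&=2S_nX_n,\\
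Y_n&=2S_n(X_{n-1}+X_{n+1}),& Z_n&=2C_n(X_{n-1}-X_{n+1}).
\end{align*}
Expanding the products and shifting the index of summation, we find
\begin{equation}\label{2.5}
\begin{aligned}
\|P\|^2&=2-2f_{20},& \|Q\|^2&=2-2f_{02},\\
\ip PQ&=2sw,& \ip YZ&=-8s\delta f_{02},\\
\ip PY&=4sf_{01},& \ip PZ&=-4\delta f_{01}-4f_{21},\\
\ip QY&=4f_{10}+4\delta f_{12},\qquad& \ip QZ&=4sf_{12},
\end{aligned}
\end{equation}
and
\begin{equation}\label{2.6}
\begin{split}
\|Y\|^2&=4+4f_{20}+4(1-2\delta^2)f_{02}-4f_{22},\\
\|Z\|^2&=4-4f_{20}-4(1-2\delta^2)f_{02}-4f_{22}.
\end{split}
\end{equation}

Finally, let $L=E-h$. Since $E=\|h\|$, we have $0\leq L\leq2E$. By \eqref{2.1},
\begin{align*}
(LP)_n&=2b(C_{n-1}-C_n)X_{n-1}-2b(C_{n+1}-C_n)X_{n+1},\\
(LQ)_n&=2(S_n-S_{n-1})X_{n-1}+2(S_n-S_{n+1})X_{n+1},
\end{align*}
and the addition formulas turn this into
\begin{equation}\label{2.7}
LP=b\,(sY-jZ),\qquad LQ=jY+sZ .
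\end{equation}
In particular the vector $W=tQ-P/b$ satisfies $LW=2Z$. From $L^2\leq2EL$ we infer that
\begin{equation}\label{2.8}
\|Z\|^2\leq E\ip WZ .
\end{equation}

\section{The best coefficient of $\min(4,\lambda^2)$}

We keep $\theta=p/q\in(0,1/2)$ fixed and study the function
\[
\mu(b)=\frac{E(b)^2-4}{b^2}\qquad b>0 .
\]
Put $\chi_n=2(C_n-f_{01})X_n$, so that $\chi\perp X$. The perturbation formulas for a simple eigenvalue read
\begin{equation}\label{3.1}
E'(b)=2f_{01},\qquad E''(b)=2\ip\chi{L^{-1}\chi},
\end{equation}
where $L$ is inverted on $X^\perp$. They hold at $b=0$ as well. There $X$ is constant, $f_{01}=0$, $\|\chi\|^2=2$ and $L\chi=2j\chi$. Hence $E(b)=2+b^2/j+O(b^3)$, and
\begin{equation}\label{3.2}
\lim_{b\to0}\mu(b)=4/j,\qquad \mu(1)=\|H_\theta\|^2-4 .
\end{equation}
Our aim is to bound $\mu$ on $(0,1]$ by the larger of these two numbers.

Call $b>0$ \emph{exceptional} if $\mu$ has a local maximum at $b$ and $m=\mu(b)>4/j$. Suppose that $b$ is exceptional. Then $E(x)\leq\sqrt{4+mx^2}$ for $x$ near $b$, with equality at $b$. By \eqref{3.1} and the first relation in \eqref{2.4},
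\begin{equation}\label{3.3}
E^2=4+mb^2,\qquad Ef_{01}=\frac{mb}{2},\qquad Ef_{10}=2,\qquad
\ip\chi{L^{-1}\chi}\leq\frac{2m}{E^3}\,.
\end{equation}
We introduce the quantities
\[
\nu=jm-4>0,\qquad \omega=\frac{E^2w}{b},\qquad \eps=\omega-m,\qquad
r=\frac{4t^2\omega b^2}{E^2},\qquad \nu'=\nu\Big(1+\frac r4\Big).
\]
Note that $(1-\delta)bw=jr/4$. We insert \eqref{3.3} in \eqref{2.3} and \eqref{2.4}, and use $4/E^2=1-mb^2/E^2$ in the formula for $f_{02}$. This gives
\begin{equation}\label{3.4}
\begin{gathered}
4f_{20}=4-jr,\qquad 2Ef_{21}=b(\omega-4),\qquad 2Ef_{12}=\eps,\\
4f_{02}=2m-4-\frac{4(1-\delta)\omega}{E^2}=r+\nu'-(1-\delta)\eps,\\
4gf_{22}=\nu'+j\eps-\delta r .
\end{gathered}
\end{equation}

Set $\widetilde P=(E/b)P$ and $\xi=Y-\widetilde P/t$. From \eqref{2.5}, \eqref{3.3} and \eqref{3.4} we obtain
\begin{equation}\label{3.5}
\begin{aligned}
\|\widetilde P\|^2&=2(1-\delta)\omega,& \ip{\widetilde P}{W}&=0,\\
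\ip{\widetilde P}{\xi}&=-2s\eps,& \ip{\widetilde P}{Z}&=-2(\nu+\eps),\\
E\ip W\xi&=2t(\delta\eps-\nu),\qquad& E\ip WZ&=2\nu+2(2-\delta)\eps,\\
j\|W\|^2&=4\delta f_{02}-\nu,& t\ip\xi Z&=2(\nu+\eps)-8\delta(1-\delta)f_{02}.
\end{aligned}
\end{equation}
For $\|W\|^2$ one starts from $\|W\|^2=t\ip WQ=2t^2(1-f_{02}-j\omega/E^2)$ and eliminates $\omega/E^2$ by the first expression for $f_{02}$ in \eqref{3.4}. Likewise, \eqref{2.6} yields
\begin{align*}
\|\xi\|^2&=2j\eps-2\nu-jr+4(1-2\delta^2)f_{02}-4f_{22},\\
\|Z\|^2&=jr-4(1-2\delta^2)f_{02}-4f_{22}.
\end{align*}
After multiplication by $g$, these become
\begin{align}
g\|\xi\|^2&=4\delta^3r-2\delta^2(2+3\delta-2\delta^2)\eps-2g\nu-2\delta(1+\delta g)\nu',\label{3.6}\\
g\|Z\|^2&=2\delta(1-2\delta^2)r-(4\delta-6\delta^3+4\delta^4)\eps-2(1-\delta-\delta^2g)\nu'.\label{3.7}
\end{align}

\begin{lem}\label{L3.1}
If $b$ is exceptional, then $0<\delta<1/2$ and $\eps>0$.
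\end{lem}

\begin{proof}
By \eqref{3.5} we have $4\delta f_{02}\geq\nu>0$. Since $f_{02}>0$ by \eqref{2.2}, it follows that $\delta>0$.

Using \eqref{2.1}, \eqref{3.3} and \eqref{3.4}, we compute
\begin{align*}
\|\chi\|^2&=2+2f_{02}-4f_{01}^2=\frac{2jm-2(1-\delta)\eps}{E^2}\,,\\
\ip\chi{L\chi}&=4\sum_nX_nX_{n+1}(C_{n+1}-C_n)^2=4j(f_{10}-f_{12})=\frac{2j(4-\eps)}{E}\,.
\end{align*}
For every real $\tau$ we have $\ip\chi{L^{-1}\chi}\geq2\tau\|\chi\|^2-\tau^2\ip\chi{L\chi}$. With $\tau=1/(jE)$, the last relation in \eqref{3.3} then gives
\[
2m\geq4m-\frac{4(1-\delta)\eps+2(4-\eps)}{j}\,,\qquad\mbox{that is,}\qquad \nu\leq g\eps .
\]
On the other hand, $(2-\delta)\eps\geq-\nu$ by \eqref{2.8} and \eqref{3.5}. If $g\leq0$, these two inequalities imply
\[
(2-\delta)\nu\leq g(2-\delta)\eps\leq(2\delta-1)\nu ,
\]
which is impossible because $\delta<1$. So $g>0$ and $\eps\geq\nu/g>0$.
\end{proof}

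\begin{lem}\label{L3.2}
If $b$ is exceptional and $b\leq1$, then $1/5<\delta<1/2$ and $m<3+g^2$.
\end{lem}

\begin{proof}
By Lemma \ref{L3.1} we have $0<\delta<1/2$, $\omega>m$, $r>0$ and $\nu'>\nu$. Thus \eqref{3.6} gives
\begin{equation}\label{3.8}
0\leq g\|\xi\|^2\leq4\delta^3r-2\delta^2(2+3\delta-2\delta^2)\eps-2(1-\delta)\nu .
\end{equation}
We have $m\leq4$ by \eqref{I3}, and $b^2/E^2\leq1/(4+m)$ because $b\leq1$. Therefore
\[
r\leq4t^2\,\frac{m+\eps}{4+m}\leq(1-\delta)(2+\eps).
\]
Substituting this in \eqref{3.8}, we get $(1-\delta)\nu+\delta^2(2+\delta)\eps\leq4\delta^3(1-\delta)$. Hence
\begin{equation}\label{3.9}
\nu<4\delta^3,\qquad \eps<2\delta,\qquad m<\frac{4(1+\delta^3)}{1+\delta}=3+g^2 .
\end{equation}
It also follows that
\begin{equation}\label{3.10}
r\leq2,\qquad\nu'\leq2\nu,\qquad\omega\leq4-2\delta+4\delta^2\leq4 .
\end{equation}

By \eqref{2.8} and \eqref{3.5} we have $g\|Z\|^2\leq g(2\nu'+4\eps)$. Comparing with \eqref{3.7}, we find $2\delta(1-2\delta^2)r\leq4(1-\delta)(\eps+\nu')$. As $1-\delta\leq1-2\delta^2$, this yields
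\begin{equation}\label{3.11}
\delta r\leq2(\eps+2\nu).
\end{equation}

It remains to rule out $\delta\leq1/5$. Assume that $\delta\leq 1/5$, and put
\[
\gamma=\frac1{g(1-\delta)}+\frac14\leq\frac73\,,\qquad \eta=\delta^2\gamma<\delta j,\qquad
\Xi=\xi-\frac{\delta sE}{2}\,W+\eta tZ .
\]
We estimate $\|\Xi\|^2$ from both sides. By \eqref{3.5}, $\ip{\widetilde P}{\Xi}\leq-2s\eps$. So the Cauchy--Schwarz inequality and \eqref{3.10} give
\begin{equation}\label{3.12}
\|\Xi\|^2\geq\frac{4s^2\eps^2}{2(1-\delta)\omega}\geq\frac j2\,\eps^2 .
\end{equation}

For the upper bound we expand the square. The term $\|\xi\|^2$ is bounded by \eqref{3.8}. From \eqref{3.5} and $4f_{02}\geq r-(1-\delta)\eps$ we get
\begin{align*}
-\delta sE\ip W\xi&=2\delta(1-\delta)(\nu-\delta\eps),\\
2\eta t\ip\xi Z&\leq4\eta\Big(\nu+\big(1+\delta(1-\delta)^2\big)\eps-\delta(1-\delta)r\Big).
\end{align*}
From \eqref{2.8} we get
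\begin{align*}
\eta^2t^2\|Z\|^2-\delta s\eta tE\ip WZ&\leq-\eta t^2(\delta j-\eta)E\ip WZ\\
&\leq-2\eta t^2(\delta j-\eta)(2-\delta)\eps .
\end{align*}
Next, $j\|W\|^2\leq\delta r+\delta\nu'-\nu\leq\delta r$. Moreover $E^2\leq8$ and $\omega>m$ imply $mb^2\leq2r/t^2$. Therefore
\[
\frac{\delta^2s^2E^2}{4}\,\|W\|^2\leq\delta^3(1-\delta)\,r\Big(1+\frac{mb^2}{4}\Big)
\leq\delta^3(1-\delta)r+\frac j2\,\delta^3r^2 .
\]

We now add these five estimates. The coefficient of $r$ is
\[
\frac{4\delta^3}{g}-4\eta\delta(1-\delta)+\delta^3(1-\delta)=0,
\]
by the choice of $\gamma$. The coefficient of $\nu$ is
\[
-\frac{2(1-\delta)}{g}+2\delta(1-\delta)+4\eta\leq-2+\frac25+\frac{28}{75}<-1 .
\]
The coefficient of $\eps$ is $2\delta^2\Lambda$, where
\begin{align*}
\Lambda&=-\frac{2+3\delta-2\delta^2}{g}-(1-\delta)+2\gamma\big(1+\delta(1-\delta)^2\big)
-\delta\gamma t^2(j-\delta\gamma)(2-\delta)\\
&=\frac{\delta j}{g(1-\delta)}+\frac{1+\delta(1-\delta)^2}{2}-(1-\delta)
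-\delta\gamma t^2(j-\delta\gamma)(2-\delta).
\end{align*}
In the last line the first term is at most $\frac65\delta\gamma$, and the next two add up to at most $-\frac15$. Also
\[
t^2(j-\delta\gamma)(2-\delta)\geq\frac23\cdot\frac{11}{15}\cdot\frac95=\frac{22}{25}\,.
\]
Since $\delta\gamma\leq\frac7{15}$, we get $\Lambda\leq\frac8{25}\cdot\frac7{15}-\frac15<0$. Altogether,
\begin{equation}\label{3.13}
\|\Xi\|^2\leq\frac j2\,\delta^3r^2-\nu .
\end{equation}

By \eqref{3.11} we have $\delta^3r^2\leq\frac45(\eps+2\nu)^2\leq\eps^2+16\nu^2$. So \eqref{3.12} and \eqref{3.13} give $\nu\leq8j\nu^2$, and hence $\nu>1/10$. This contradicts $\nu<4\delta^3\leq4/125$.
\end{proof}

\begin{lem}\label{L3.3}
If $1/5\leq\delta\leq1/2$, then $\|H_\theta\|^2>7+g^2$.
\end{lem}

\begin{proof}
We use the representation on $\ell^2(\Z)$ with $\phi=0$. For an even real vector $x$,
\[
\ip{H_\theta x}{x}=2x_0^2+4\sum_{n\geq0}x_nx_{n+1}+4\sum_{n\geq1}x_n^2\,T_n(-\delta),
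\]
where $T_n$ is the Chebyshev polynomial. Take for $(x_0,x_1,\dots)$ the sequences $(100,36,12,18,15,3,0,\dots)$ and $(20,7,3,7,3,0,\dots)$. The Rayleigh quotients are
\begin{align*}
R_1(\delta)&=\frac{9644-369\delta-1512\delta^2-1116\delta^3+1800\delta^4-144\delta^5}{3499}\,,\\
R_2(\delta)&=\frac{403+98\delta-54\delta^2-196\delta^3+72\delta^4}{158}\,.
\end{align*}
The function $R_1$ is concave on $[0,0.3]$, $R_2$ is concave on $[0,1]$, and $\sqrt{7+(1-2\delta)^2}$ is convex. It is therefore enough to note that
\begin{align*}
R_1(0.2)&>2.716>\sqrt{7.36},& R_1(0.3)&>2.681>\sqrt{7.16},\\
R_2(0.3)&>2.676>\sqrt{7.16},& R_2(0.5)&>2.648>\sqrt7 .\qedhere
\end{align*}
\end{proof}

These three lemmas give the main result.

\begin{thm}\label{T3.4}
Let $\theta\in(0,1/2]$. The largest number $\kappa$ such that
\[
\|H_{\theta,\lambda}\|^2\leq4+\lambda^2-\kappa\min(4,\lambda^2)\qquad\mbox{for all }\lambda\in\R
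\]
is
\[
\kappa(\theta)=\min\bigg(1-\frac1{2\sin^2\pi\theta}\,,\ 2-\frac{\|H_\theta\|^2}{4}\bigg).
\]
\end{thm}

\begin{proof}
We first prove the inequality with $\kappa=\kappa(\theta)$. By continuity we may take $\theta$ rational and less than $1/2$. By \eqref{I1} we may take $0<\lambda\leq2$. In view of \eqref{3.2}, the claim is then
\[
\mu(b)\leq\max\big(4/j,\mu(1)\big)\qquad0<b\leq1 .
\]
If this fails, $\mu$ attains its supremum $m$ over $(0,1]$ at an interior point $b$, with $m>4/j$ and $m>\mu(1)$. This point is exceptional, so Lemma \ref{L3.2} gives $1/5<\delta<1/2$ and $m<3+g^2$. But then $\mu(1)>3+g^2>m$ by Lemma \ref{L3.3}, a contradiction.

Conversely, suppose that the inequality holds with some $\kappa$. Taking $\lambda=2$ gives $\kappa\leq2-\|H_\theta\|^2/4$. Now represent $A_\theta$ on $L^2(\R/\Z)$, with $U$ the translation by $\theta$ and $V$ the multiplication by $e^{2\pi ix}$. The compression of $H_{\theta,2b}$ to the span of $1$ and $\sqrt2\cos2\pi x$ is
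\[
\begin{pmatrix}2&\sqrt2\,b\\ \sqrt2\,b&-2\delta\end{pmatrix},
\]
whose largest eigenvalue is $2+b^2/j+O(b^4)$. Letting $b\to0$, we get $\kappa\leq1-1/j$.
\end{proof}

Outside a short interval we can say which term gives the minimum. For $\theta\leq1/4$ it is the first. Indeed, for rational $\theta$ in this range there is no exceptional point, by Lemma \ref{L3.1}, and $\mu(b)\to4\leq4/j$ as $b\to\infty$. Hence $\mu\leq4/j$ everywhere, and continuity in $\theta$ does the rest.

For $\delta\geq1/5$, that is, for $\theta\geq0.2820\ldots$, it is the second. Here one needs $\|H_\theta\|^2\geq4+4/j$. For $\delta\leq0.5$ this follows from Lemma \ref{L3.3}, and for $0.5\leq\delta\leq0.55$ from $R_2(\delta)>2.6$. For $\delta\geq0.55$ it follows from the bound $\|H_\theta\|^2>6.59$ on $[1/4,1/2]$ given in \cite[Section 4]{BZ}.

\section{Explicit upper bounds in the range $\theta\in[1/4,1/2]$}

Let $\theta\in(1/4,1/2)$ be rational and let $b=1$, so that $E=\|H_\theta\|$. Relations \eqref{2.2}--\eqref{2.4} reduce to
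\begin{equation}\label{4.1}
\begin{gathered}
4f_{10}=4f_{01}=E,\qquad 4f_{21}=4f_{12}=E(2w-1),\\
4f_{20}=4f_{02}=E^2-4-4(1-\delta)w,\\
4f_{30}=4f_{03}=E\big(E^2-5-2\delta+4(2\delta-1)w\big).
\end{gathered}
\end{equation}
By \eqref{2.5} and \eqref{2.7},
\[
\ip P{LP}=\ip Q{LQ}=2jEw,\qquad \ip P{LQ}=2sE(1-w),
\]
and therefore
\begin{align*}
\|P\mp Q\|^2&=8-E^2+4(1-\delta\mp s)w,\\
\ip{P\mp Q}{L(P\mp Q)}&=4E\big(jw\mp s(1-w)\big).
\end{align*}
We apply $L\geq0$ to $P-Q$, and $L\leq2E$ to both vectors. This gives
\begin{equation}\label{4.2}
w\geq\frac t{1+t}\,,\qquad
2-\frac{E^2}{4}\geq\Phi(w):=\frac{(3\delta-1)w+s\,|3w-1|}{2}\,.
\end{equation}

\begin{thm}\label{T4.1}
{\em (i)} For every $\theta\in[1/4,1/2]$ we have $\kappa(\theta)\geq\kappa_1(\theta)$. Thus
\[
\|H_{\theta,\lambda}\|^2\leq4+\lambda^2-\kappa_1(\theta)\min(4,\lambda^2)\qquad\lambda\in\R .
\]

{\em (ii)} For every $\theta\in[1/3,1/2]$, inequality \eqref{I7} holds.
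\end{thm}

\begin{proof}
By continuity we may assume that $\theta$ is rational and lies in $(1/4,1/2)$.

(i) We have $\delta=(1-t^2)/(1+t^2)$ and $s=2t/(1+t^2)$. The piecewise linear function $\Phi$ increases for $w\geq1/3$. For $w\leq1/3$ its slope has the sign of $1-3t-2t^2$, which is the sign of $t_0-t$. Moreover, $t/(1+t)\geq1/3$ exactly when $t\geq1/2$. So the minimum of $\Phi$ on $[t/(1+t),\infty)$ is attained at $1/3$ if $t_0\leq t\leq1/2$, and at $t/(1+t)$ otherwise. Since
\[
\Phi\Big(\frac13\Big)=\frac{1-2t^2}{3(1+t^2)}\,,\qquad
\Phi\Big(\frac t{1+t}\Big)=\frac{t\,(1-2t^2+|2t-1|)}{(1+t)(1+t^2)}\,,
\]
this minimum is $\kappa_1(\theta)$. By \eqref{4.2}, $2-\|H_\theta\|^2/4\geq\kappa_1(\theta)$.

The other term in $\kappa(\theta)$ is $1-1/j=(1-t^2)/2$. For $t\geq1/2$ it is at least $\kappa_1$, because $4t^2\leq(1+t)^2$. For $t\leq1/2$ it is at least $3/8$, while $\kappa_1\leq\Phi(1/3)\leq1/3$. Theorem \ref{T3.4} completes the proof.

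(ii) Eliminating $w$ from \eqref{4.1}, we get
\[
\delta E^2=1+5\delta-2\delta^2+(2\delta-1)\,4f_{20}+(1-\delta)\,\frac{4f_{30}}{E}\,.
\]
The unitaries $U_0^k$ and $V_0^k$ satisfy the defining relation of $A_{k^2\theta}$. Hence
\[
4f_{k0}=\ip{(U_0^k+U_0^{-k}+V_0^k+V_0^{-k})X}{X}\leq\|H_{k^2\theta}\| .
\]
As $1/2\leq\delta\leq1$, inequality \eqref{I7} follows.
\end{proof}

The next lemma completes the proof of \eqref{I6}.

\begin{lem}\label{L4.2}
For every $\theta\in(1/4,1/2)$ we have $\kappa_1(\theta)>\kappa_0(\theta)$.
\end{lem}

\begin{proof}
Write $\kappa_0=(1-t)\varphi$, where
\[
\varphi=1-\sqrt{\frac{1+(1-2\delta^2)^2}{2}}=\frac{2\delta^2s^2}{1+\sqrt{1-2\delta^2s^2}}\,.
\]
Note that $\varphi<0.293$ and $\varphi\leq1.18\,\delta^2s^2$.

Suppose that $t\geq1/2$, that is, $\delta\leq0.6$. Then $\delta s\leq0.48$, so $\varphi\leq1.154\,\delta^2s^2$. Here $\kappa_1=\delta(1-\delta)/(1+s)$, and thus
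\[
\kappa_0/\kappa_1\leq1.154\,\delta^2(1+\delta+s)\leq1.154\cdot0.36\cdot2.4<1 .
\]

Suppose that $\delta=0.6+u$ with $0\leq u\leq0.06$. Then $\kappa_1=2/15+u/2$. Since $-dt/d\delta=1/(js)\leq0.81$ in this range, we have $1-t\leq0.5+0.81u$. The convex function $\sqrt{(1+y^2)/2}$ lies above its tangent at $y=0.28$, and $1-2\delta^2\geq0.28-2.52u$. This gives $\varphi\leq0.2658+0.482u$. Hence $\kappa_0\leq0.1329+0.48u<\kappa_1$.

Suppose that $\delta\geq0.66$ and $t\geq t_0$. Then $t\leq0.46$. The polynomial
\[
1-2t^2-0.879(1-t)(1+t^2)
\]
is concave on $[0,0.46]$ and positive at both ends. So $\kappa_1>0.293(1-t)>\kappa_0$.

Finally, if $0<t\leq t_0$, then
\[
\frac{\kappa_0}{\kappa_1}\leq\frac{2.36\,t\delta^3}{1-t-t^2}
\leq\frac{2.36\,t(1-t^2)}{1-t-t^2}\leq\frac{2.36\cdot0.26}{0.64}<1 .\qedhere
\]
\end{proof}

\section{A lower bound in the range $\theta\in[0,1/4]$}

Let $\theta=p/q\in(0,1/2)$ and $b=\lambda/2>0$. On $\ell^2(\Z_q)$, put
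\[
A=U_0+U_0^*,\qquad B=V_0+V_0^*,\qquad J=U_0^*-U_0,\qquad K=-i(V_0-V_0^*).
\]
Then $A^2=4+J^2$ and $B^2=4-K^2$. The formula $C_n+C_{n+1}=t(S_{n+1}-S_n)$ shows that $AB+BA=t\,[K,J]$. Consequently
\[
h^2=4+\lambda^2+J^2-b^2K^2+tb\,[K,J].
\]

Now let $D=J-bK$. The quantity $\|DX\|^2$ already appears in \cite[Section 2]{BZ}. For $b=1$, the matrix $D$ is, up to normalization, the lowering operator associated with the finite Fourier transform in \cite{AA}. We have
\[
D^*D=-J^2+b^2K^2-b\,[K,J],\qquad DD^*=-J^2+b^2K^2+b\,[K,J],
\]
and so
\begin{equation}\label{5.1}
h^2=4+\lambda^2+\frac{t-1}{2}\,DD^*-\frac{t+1}{2}\,D^*D .
\end{equation}
For $t\leq1$ this recovers the bound $\|h\|^2\leq4+\lambda^2$ of \cite{BZ}. For $t\geq1$ we test \eqref{5.1} on the kernel of $D$.

\begin{thm}\label{T5.1}
Inequality \eqref{I8} holds for every $\theta\in(0,1/4]$ and $\lambda\in\R$. In particular, if $\lambda\neq0$ and $\theta\in[0,1]$, then
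\[
\|H_{\theta,\lambda}\|\leq\sqrt{4+\lambda^2}\quad\mbox{if and only if}\quad1/4\leq\theta\leq3/4 .
\]
\end{thm}

\begin{proof}
For \eqref{I8} we may assume that $\theta$ is rational and $\lambda>0$. The matrix $D$ maps even vectors to odd vectors. The even vectors form a space of dimension $\lfloor q/2\rfloor+1$, and the odd ones a space of the smaller dimension $\lfloor(q-1)/2\rfloor$. So there is a unit vector $x$ with $Dx=0$. Then $Jx=bKx$ and $D^*x=-2Jx$, and \eqref{5.1} gives
\begin{equation}\label{5.2}
\|hx\|^2=4+\lambda^2+2(t-1)\|Jx\|^2 .
\end{equation}
We have $\|(U_0^2-1)x\|=\|Jx\|$ and $\|(V_0^2-1)x\|=\|Kx\|=\|Jx\|/b$. Applying the identity
\[
[U_0^2-1,V_0^2-1]=(e^{8\pi i\theta}-1)V_0^2U_0^2
\]
to $x$, we obtain $2|\sin4\pi\theta|\leq2(1+1/b)\|Jx\|$. Together with \eqref{5.2} and $t\geq1$, this proves \eqref{I8}.

For $\lambda\neq0$, inequality \eqref{I8} shows that $\|H_{\theta,\lambda}\|^2>4+\lambda^2$ on $(0,1/4)$. The same is true at $\theta=0$, where the norm is $2+|\lambda|$. The last assertion now follows from \eqref{I3} and the symmetry $\theta\mapsto1-\theta$.
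\end{proof}

\end{document}
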